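\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\tod}{\stackrel{(d)}{\longrightarrow}}

\begin{document}

\title[The minimal clade size of Beta-coalescents]{The minimal clade size of
Beta-coalescents: a short proof and a corrected limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence in law of the minimal clade size in the
Beta$(2-\alpha,\alpha)$ $n$-coalescent, $1<\alpha<2$. After the individuals are
marked at random, the only input needed is a law of large numbers for the number
of blocks, which we prove from the merger rates. The limit stated by
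Siri-J\'egousse and Yuan (arXiv:1311.5819, Theorem 1.4) turns out to be incorrect:
the blocks that join a singleton are a uniform sample, not a size-biased one. We
prove their theorem with this correction. The true limit is a Yule--Simon sum of
Sibuya variables, shifted by one, and it tends to the Kingman law as
$\alpha\to2$. Their theorems on external branches and on the largest block also
receive short proofs.
\end{abstract}

\maketitle

\section{Introduction and main results}

Kingman's coalescent (\cite{Kin82}) describes the ancestry of a sample from a
large population in which families are small. When one individual may produce a
sizeable part of the next generation (see \cite{El06}), several lineages can merge
at once, and one is led to the $\Lambda$-coalescents of Pitman (\cite{Pit99}) and
Sagitov (\cite{Sag99}). Given a finite measure $\Lambda$ on $[0,1]$, the $\Lambda$
$n$-coalescent $\Pi^{(n)}=(\Pi^{(n)}(t),t\geq0)$ is the right-continuous Markov
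chain on the partitions of $\N_n=\{1,\dots,n\}$ which starts from singletons and
in which, among $b$ blocks, any $k\geq2$ specified ones merge at rate
$$\lambda_{b,k}=\int_0^1x^{k-2}(1-x)^{b-k}\Lambda(dx).$$
It is \emph{exchangeable}: relabelling the individuals preserves its law. It is
also \emph{consistent}: its restriction to any $m$ individuals is a $\Lambda$
$m$-coalescent.

Throughout, $1<\alpha<2$ and $\Lambda$ is the Beta$(2-\alpha,\alpha)$ law
(\cite{Sch03}), so that
\begin{equation}\label{rates}
\lambda_{b,k}=\frac{\Gamma(k-\alpha)\Gamma(b-k+\alpha)}
{\Gamma(2-\alpha)\Gamma(\alpha)\Gamma(b)},\qquad \lambda_{2,2}=1.
\end{equation}
For $t\geq0$ and $0<p\leq1$ we put
$$\kappa=\frac1{(\alpha-1)\Gamma(\alpha)},\qquad
\tau(t)=\frac t{\alpha\Gamma(\alpha)},\qquad
v_p(t)=\big(p^{1-\alpha}+\tau(t)\big)^{-\frac1{\alpha-1}},\qquad v=v_1.$$
Thus $v_p(0)=p$ and $v_p'=-\frac\kappa\alpha v_p^\alpha$.

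The external branch of individual $i$ has length
$T_i^{(n)}=\inf\{t:\{i\}\notin\Pi^{(n)}(t)\}$. Let $T$ be a random variable with
\begin{equation}\label{T}
\P(T>t)=v(t)^\alpha,\qquad\text{and hence density}\quad
f_T(t)=\kappa v(t)^{2\alpha-1}.
\end{equation}
The convergence of $n^{\alpha-1}T_1^{(n)}$ to $T$ was found in \cite{DFSY}. We
shall first reprove its multivariate form, which is Theorem 1.1 of
Siri-J\'egousse and Yuan \cite{SY} and was generalized by Diehl and Kersting
\cite{DK19}.

\begin{theo}\label{th:T}
For every $k\geq1$, as $n\to\infty$,
$$n^{\alpha-1}(T_1^{(n)},\dots,T_k^{(n)})\tod(T_1,\dots,T_k),$$
where the $T_i$ are independent copies of $T$.
\end{theo}

The \emph{minimal clade} of $1$ is the block of $\Pi^{(n)}(T_1^{(n)})$ containing
$1$. Let $Y^{(n)}$ be its size, and let $Q^{(n)}$ be the number of blocks,
$\{1\}$ included, whose merger creates it. Earlier work on $Y^{(n)}$ covers three
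cases.
\begin{itemize}
\item Kingman coalescent: $\P(Y^{(n)}=l)=\frac4{(l+1)l(l-1)}$ for $2\leq l<n$
(Blum and Fran\c{c}ois \cite{BF05}).
\item Bolthausen--Sznitman coalescent: $\ln Y^{(n)}/\ln n$ is asymptotically
uniform on $[0,1]$ (Freund and Siri-J\'egousse \cite{FS14}).
\item Beta-coalescent with $1<\alpha<2$: a limit law is stated in Theorem 1.4 of
\cite{SY}. The argument there combines the paintbox construction, the small-time
asymptotics of block frequencies obtained in \cite{BBS08} through
continuous-state branching processes, and the recursive construction of
\cite{DFSY}.
\end{itemize}
Our subject is the third case. Three more laws enter the statement.
\begin{itemize}
\item $Q$ takes the value $k\geq2$ with probability
$q_k=\frac{(\alpha-1)\Gamma(k-\alpha)}{\Gamma(k)\Gamma(2-\alpha)}$. By the
binomial series, $Q-1$ has the Sibuya law:
\begin{equation}\label{gfQ}
\E[s^{Q-1}]=1-(1-s)^{\alpha-1},\qquad 0\leq s\leq1.
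\end{equation}
\item Let $\mu$ be Slack's law (\cite{Sla68}), whose Laplace transform is
$\mathcal L(\lambda)=1-(1+\lambda^{1-\alpha})^{-1/(\alpha-1)}$. For $t>0$ and
$\theta=\tau(t)^{1/(\alpha-1)}$, the variable $\beta(t)$ of \cite{SY} has law
$$\P(\beta(t)=k)=\frac{\theta^{k-1}}{(k-1)!}\int_0^\infty
e^{-\theta x}x^k\mu(dx),\qquad k\geq1.$$
\item We remove the size bias from $\beta(t)$ by setting
$$\P(\xi(t)=k)=\frac{\P(\beta(t)=k)}{k\,v(t)},\qquad k\geq1.$$
Summing the exponential series and using
$1-\mathcal L(\theta p)=\theta v_p(t)$ gives
\begin{equation}\label{gfxi}
\E[s^{\xi(t)}]=\frac{\mathcal L(\theta(1-s))-\mathcal L(\theta)}{\theta v(t)}
=1-\frac{v_{1-s}(t)}{v(t)},\qquad 0<s<1.
\end{equation}
Letting $s\uparrow1$ confirms that this is a probability law.
\end{itemize}

The main result is the following.

\begin{theo}\label{th:Y}
Let $T$ and $Q$ be independent. Given $T=t$ and $Q$, let $\xi_1,\xi_2,\dots$ be
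independent copies of $\xi(t)$. Then, as $n\to\infty$,
$$\big(n^{\alpha-1}T_1^{(n)},Q^{(n)},Y^{(n)}\big)\tod(T,Q,Y),
\qquad Y=1+\sum_{i=1}^{Q-1}\xi_i.$$
In particular, for every $l\geq2$,
$$\lim_{n\to\infty}\P(Y^{(n)}=l)=\int_0^\infty\sum_{k=2}^lq_k
\sum_{i_1+\dots+i_{k-1}=l-1}\ \prod_{j=1}^{k-1}\P(\xi(t)=i_j)\,f_T(t)\,dt.$$
\end{theo}

The first two coordinates give Theorem 1.2 of \cite{SY}. The third gives
Theorem 1.4 of \cite{SY}, except that $\xi$ stands where that theorem has
$\beta$. This change is unavoidable, as the explicit form of the limit will show.

\begin{cor}\label{cor:Y}
$1)$ Let $\rho=\frac\alpha{\alpha-1}$ and let $G$ have the Yule--Simon law
$\P(G=j)=\rho B(\rho+1,j)$, $j\geq1$, where $B$ is the Beta function. If
$Q_1,Q_2,\dots$ are independent copies of $Q$, independent of $G$, then
$$Y\stackrel{(d)}{=}1+\sum_{i=1}^G(Q_i-1).$$

$2)$ We have $\P(Y=2)=\frac{\alpha(\alpha-1)}{2\alpha-1}$, and
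$\P(Y>k)\sim\frac{\alpha}{\Gamma(2-\alpha)}k^{1-\alpha}$ as $k\to\infty$.
\end{cor}

\begin{rem}[Theorem 1.4 of \cite{SY} is false as stated]\label{rem:false}
Since $\P(\beta(t)=1)=-\mathcal L'(\theta)=v(t)^\alpha=\P(T>t)$, that theorem
would give
$$\lim_{n\to\infty}\P(Y^{(n)}=2)=q_2\int_0^\infty\P(T>t)f_T(t)\,dt
=\frac{\alpha-1}2.$$
For every $\alpha\in(1,2)$ this is strictly less than the value in
Corollary \ref{cor:Y}. The proof in \cite{SY} replaces the blocks that join
$\{1\}$ by the blocks with the smallest least elements. The former are a uniform
sample of the other blocks, while the latter are a size-biased sample. For
instance, at time $n^{1-\alpha}t$ there are about $nv(t)$ blocks and about
$nv(t)^\alpha$ singletons, so a block joining $\{1\}$ is a singleton with
probability close to $v(t)^{\alpha-1}$, not $v(t)^\alpha$.

The tail exponent $(\alpha-1)^2$ of \cite[Corollary 1.6]{SY} must likewise be
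replaced by $\alpha-1$. The discontinuity at $\alpha=2$ reported there then
disappears. Indeed, as $\alpha\uparrow2$ we have $q_2\to1$ and $\rho\to2$, so
$$\P(Y=l)\longrightarrow2B(3,l-1)=\frac4{(l+1)l(l-1)},$$
which is the law of Blum and Fran\c{c}ois. All references to \cite{SY} concern
the arXiv text of November 2013; we have not compared it with the journal version.
\end{rem}

Finally, let $W^{(n)}(t)$ be the size of the largest block of $\Pi^{(n)}(t)$, and
put
$$H_t(x)=\exp\Big(-\frac{\tau(t)\,x^{-\alpha}}{\Gamma(2-\alpha)}\Big).$$
The next two statements are Theorem 1.7 (in a different unit of time) and
Corollary 1.8 of \cite{SY}; see also \cite{SY18}, and \cite{BBS08} for the largest
frequency in the infinite coalescent. They play no part in the proof of
Theorem \ref{th:Y}. We include them because they too can be proved without
branching processes.

\begin{theo}\label{th:W}
For $t,x>0$, we have
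$\P\big(W^{(n)}(n^{1-\alpha}t)\leq xn^{1/\alpha}\big)\to H_t(x)$ as $n\to\infty$.
\end{theo}

\begin{cor}\label{cor:W}
For $x>0$, we have
$\P\big(W^{(n)}(T_1^{(n)})\leq xn^{1/\alpha}\big)\to\int_0^\infty H_t(x)f_T(t)dt$
as $n\to\infty$.
\end{cor}

The idea behind Theorem \ref{th:Y} is to mark each of $2,\dots,n$ with
probability $1-s$. Then $\E[s^{Y^{(n)}-1}]$ is the probability that the minimal
clade carries no mark. The rate at which $\{1\}$ merges with unmarked blocks only
is determined by two numbers: that of all blocks and that of marked blocks. By
consistency, both are block-counting processes of Beta-coalescents. One law of
large numbers therefore suffices, and no block size has to be followed.

Several ingredients are known. Reading a generating function as the probability
of seeing no mark is van Dantzig's classical method of collective marks. The law
of large numbers for the number of blocks appears in \cite{DFSY,SY,MP23}, and we
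prove it by the usual drift and variance estimate (compare \cite{DN08,BBL10}).
The identification of $q_k$ from the merger rates follows \cite{SY}. The function
$v-v_{1-s}$ in \eqref{gfxi} is the generating function of the limiting block size
spectrum, which Miller and Pitters \cite{MP23} obtained from a system of
differential equations. We use none of these results without proof.

Section 2 establishes the law of large numbers and Theorem \ref{th:T}. Section 3
contains the marking argument, which gives Theorem \ref{th:Y}, and the proof of
Corollary \ref{cor:Y}. Section 4 treats the largest block.

\section{External branch lengths}

In Sections 2 and 3 we work with the chain $t\mapsto\Pi^{(n)}(n^{1-\alpha}t)$,
whose rates are those of $\Pi^{(n)}$ multiplied by $n^{1-\alpha}$. We write $K_t$
for its number of blocks and $\sigma_i=n^{\alpha-1}T_i^{(n)}$, leaving the
dependence on $n$ implicit.

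\subsection{Merger rates}

By \eqref{rates} and Stirling's formula, for fixed $k$ and $b\to\infty$,
\begin{equation}\label{lam}
\lambda_{b,k}\sim\kappa\,q_k\,(k-1)!\;b^{\alpha-k}.
\end{equation}
In $\Pi^{(n)}$, a given block merges with at least one of $m$ other given blocks
at rate
\begin{equation}\label{h}
h(m):=\int_0^1\big(1-(1-x)^m\big)x^{-1}\Lambda(dx)
=\sum_{j=2}^{m+1}\lambda_{j,2}\sim\kappa m^{\alpha-1},
\end{equation}
where we used \eqref{lam} with $q_2=\alpha-1$. Now number $b$ blocks from $1$ to
$b$. The number of blocks lost in a merger is the number of blocks that merge with
a block of smaller index. Hence
\begin{equation}\label{gamma}
\gamma(b):=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}=\sum_{m=0}^{b-1}h(m)
\sim\frac\kappa\alpha b^\alpha.
\end{equation}
Also, each pair of blocks is united at rate $\lambda_{2,2}=1$, so
\begin{equation}\label{var}
\sum_{k=2}^b(k-1)^2\binom bk\lambda_{b,k}
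\leq\sum_{k=2}^bk(k-1)\binom bk\lambda_{b,k}=b(b-1).
\end{equation}

\subsection{The number of blocks meeting a subsample}

\begin{lem}\label{lln}
Let $A\subset\N_n$ be a random set, independent of $\Pi^{(n)}$, such that
$|A|/n\to p\in(0,1]$ in probability. Let $L_t$ be the number of blocks of
$\Pi^{(n)}(n^{1-\alpha}t)$ that meet $A$. Then $L_t/n\to v_p(t)$ in $L^2$ for
every $t\geq0$. In particular $K_t/n\to v(t)$ in $L^2$.
\end{lem}

\begin{proof}
By consistency, given $A$, the process $L$ counts the blocks of a time-changed
Beta $|A|$-coalescent. Put $X_t=L_t/n$. By \eqref{gamma},
$$\varepsilon_n:=\max_{0\leq b\leq n}
\Big|n^{-\alpha}\gamma(b)-\frac\kappa\alpha\Big(\frac bn\Big)^\alpha\Big|
\longrightarrow0.$$
The forward equation, \eqref{var} and $|X_t-v_p(t)|\leq1$ give
\begin{align*}
\frac d{dt}\E\big[(X_t-v_p(t))^2\big]
&\leq2\E\Big[(X_t-v_p(t))
\Big(\frac\kappa\alpha v_p(t)^\alpha-n^{-\alpha}\gamma(L_t)\Big)\Big]
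+n^{1-\alpha}\\
&\leq\frac{2\kappa}\alpha
\E\big[(X_t-v_p(t))(v_p(t)^\alpha-X_t^\alpha)\big]+2\varepsilon_n+n^{1-\alpha}.
\end{align*}
The last expectation is at most $0$, because $x\mapsto x^\alpha$ is increasing.
Therefore
\[\E\big[(X_t-v_p(t))^2\big]\leq\E\big[(|A|/n-p)^2\big]
+t(2\varepsilon_n+n^{1-\alpha})\longrightarrow0.\qedhere\]
\end{proof}

\subsection{Survival of singletons}

Only the case $k=1$ of Theorem \ref{th:T} is needed for Theorem \ref{th:Y}, but
the proof is the same for all $k$.

\begin{proof}[Proof of Theorem \ref{th:T}]
Fix $u_1,\dots,u_k\geq0$ and set
$$D_t=\bigcap_{i=1}^k\{\sigma_i>u_i\wedge t\},\qquad
F(t)=\prod_{i=1}^kv(u_i\wedge t)^\alpha.$$
Let $t\notin\{u_1,\dots,u_k\}$ and let $j$ be the number of indices $i$ with
$u_i>t$. Then $F'(t)=-j\kappa v(t)^{\alpha-1}F(t)$. On $D_t$ these $j$
individuals are still singletons, and the event is destroyed when one of them
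merges. By the Bonferroni inequalities, the rate of such mergers lies between
$n^{1-\alpha}\big(jh(K_t-1)-\binom j2\big)$ and $n^{1-\alpha}jh(K_t-1)$. Hence
$$\frac d{dt}\,\frac{\P(D_t)}{F(t)}=\frac j{F(t)}
\E\Big[\ind_{D_t}\Big(\kappa v(t)^{\alpha-1}-n^{1-\alpha}h(K_t-1)\Big)\Big]
+O(n^{1-\alpha}).$$
Since $n^{1-\alpha}h(K_t-1)\leq n^{1-\alpha}h(n)=O(1)$, the right side is bounded
uniformly in $n$ and $t$. It tends to $0$ by \eqref{h} and Lemma \ref{lln}. The
ratio $\P(D_t)/F(t)$ is continuous in $t$ and equals $1$ at $t=0$, so it tends
to $1$ for every $t$. Taking $t=\max_iu_i$ gives
$\P(\sigma_1>u_1,\dots,\sigma_k>u_k)\to\prod_i\P(T>u_i)$.
\end{proof}

\section{The merger that ends an external branch}

\subsection{Minimal clade size}

\begin{proof}[Proof of Theorem \ref{th:Y}]
Fix $s\in(0,1)$, $k\geq2$ and $t>0$, and let $p=1-s$. Mark each of the
individuals $2,\dots,n$ with probability $p$, independently of one another and of
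$\Pi^{(n)}$. Let $L_u$ be the number of blocks of $\Pi^{(n)}(n^{1-\alpha}u)$ that
contain a marked individual.

We compute in two ways the probability that $\sigma_1\leq t$, $Q^{(n)}=k$ and the
minimal clade carries no mark. Given $\Pi^{(n)}$, the clade is unmarked with
probability $s^{Y^{(n)}-1}$. Given the marks, as long as $\{1\}$ is a block there
are $K_u-1-L_u$ other unmarked blocks. So the mergers of $\{1\}$ with exactly
$k-1$ blocks, all unmarked, occur at rate
$$R_u=n^{1-\alpha}\binom{K_u-1-L_u}{k-1}\lambda_{K_u,k},$$
read as $0$ if $K_u-L_u<k$. At most one such merger ever happens, so its
probability is the integral of its expected rate:
\begin{equation}\label{key}
\E\big[s^{Y^{(n)}-1};\ Q^{(n)}=k,\ \sigma_1\leq t\big]
=\int_0^t\E\big[R_u\ind_{\{\sigma_1>u\}}\big]\,du.
\end{equation}

By Lemma \ref{lln}, $K_u/n\to v(u)$ and $L_u/n\to v_p(u)$. Hence, by \eqref{lam}
and \eqref{gfxi},
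$$R_u\longrightarrow\kappa q_k\big(v(u)-v_p(u)\big)^{k-1}v(u)^{\alpha-k}
=\kappa v(u)^{\alpha-1}q_k\,\E[s^{\xi(u)}]^{k-1}$$
in probability. Moreover $R_u\leq n^{1-\alpha}h(n)=O(1)$, and
$\P(\sigma_1>u)\to v(u)^\alpha$ by Theorem \ref{th:T}. By bounded convergence and
\eqref{T}, the right side of \eqref{key} tends to
$$\int_0^tf_T(u)\,q_k\,\E[s^{\xi(u)}]^{k-1}du
=\E\big[s^{Y-1};\ Q=k,\ T\leq t\big].$$
This holds for all $s\in(0,1)$, so the continuity theorem for generating
functions yields
$$\P(Y^{(n)}=l,\ Q^{(n)}=k,\ \sigma_1\leq t)\longrightarrow
\P(Y=l,\ Q=k,\ T\leq t)$$
for all $l,k,t$. As $(T,Q,Y)$ is almost surely finite, this is the stated
convergence in law. The formula for $\P(Y=l)$ follows by conditioning on $T$
and $Q$.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Corollary \ref{cor:Y}]
$1)$ Let $U=v(T)^{\alpha-1}=1/(1+\tau(T))$. By \eqref{T}, $v(T)^\alpha$ is
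uniform on $(0,1)$, so $U$ has density $\rho u^{\rho-1}$ on $(0,1)$. Put
$w=(1-s)^{\alpha-1}$ and $z=1-w=\E[s^{Q-1}]$. By \eqref{gfQ} and \eqref{gfxi},
\begin{equation}\label{gfY}
\E[s^{Y-1}\mid T]=1-\Big(\frac{v_{1-s}(T)}{v(T)}\Big)^{\alpha-1}
=1-\frac w{U+w(1-U)}=\sum_{j\geq1}U(1-U)^{j-1}z^j.
\end{equation}
Since $\E[U(1-U)^{j-1}]=\rho B(\rho+1,j)$, we get $\E[s^{Y-1}]=\E[z^G]$, which is
the claim.

$2)$ By $1)$, $\P(Y=2)=q_2\,\P(G=1)=(\alpha-1)\frac\rho{\rho+1}
=\frac{\alpha(\alpha-1)}{2\alpha-1}$. Next,
$\E[1/U]=\frac\rho{\rho-1}=\alpha$. So \eqref{gfY} and monotone convergence give,
as $s\uparrow1$,
$$\sum_{k\geq0}\P(Y-1>k)s^k=\frac{1-\E[s^{Y-1}]}{1-s}\sim\alpha(1-s)^{\alpha-2}.$$
The Tauberian theorem for power series (\cite[XIII.5, Theorem 5]{Fel}) says that
if $c_k\geq0$ is monotone and $\sum c_ks^k\sim C(1-s)^{-r}$ with $C,r>0$, then
$c_k\sim Ck^{r-1}/\Gamma(r)$. It applies with $r=2-\alpha$.
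\end{proof}

\section{The largest block}

We return to the original time scale and use the Poisson construction of
\cite{Pit99}. Take a Poisson point process on $(0,\infty)\times(0,1)$ with
intensity $du\,y^{-2}\Lambda(dy)$. At an atom $(u,y)$, each block present just
before time $u$ is selected independently with probability $y$, and the selected
blocks merge. The resulting process has the law of $\Pi^{(n)}$.

\begin{proof}[Proof of Theorem \ref{th:W}]
Let $t_n=n^{1-\alpha}t$ and $a=n^{1/\alpha}$. Since $2-\alpha<1/\alpha$, we have
$nt_n=o(a)$. Two given blocks are united within time $t_n$ with probability at
most $t_n$. This has two consequences:
\begin{itemize}
\item[(i)] $\E\sum_{B\in\Pi^{(n)}(u)}|B|^2\leq n+n^2t_n$ for $u\leq t_n$;
\item[(ii)] from any state, a given block gains on average at most $nt_n$
individuals within time $t_n$.
\end{itemize}
Fix $0<\varepsilon<x$. Call an atom $(u,y)$ \emph{large} if $u\leq t_n$ and
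$ny>\varepsilon a$. For $z\geq\varepsilon$, the number of large atoms with
$ny>za$ is Poisson with mean
\begin{equation}\label{large}
t_n\int_{za/n}^1y^{-2}\Lambda(dy)\longrightarrow
\frac{\tau(t)z^{-\alpha}}{\Gamma(2-\alpha)}.
\end{equation}

\textbf{1) Blocks touched by a large atom.} For a large atom $(u,y)$, let $Z$ be
the size of the block of $\Pi^{(n)}(t_n)$ containing the blocks it selects, with
$Z=0$ if it selects none. Add such an atom to the Poisson process at a fixed
position $(u,y)$. Given the state just before $u$, the total size of the selected
blocks has mean $ny$ and variance at most $y\sum_B|B|^2$. By (i) and (ii),
$$\E\Big|\frac Z{ny}-1\Big|\leq\frac{\sqrt{ny(1+nt_n)}+nt_n}{ny}
\leq\sqrt{\frac{1+nt_n}{\varepsilon a}}+\frac{nt_n}{\varepsilon a}
\longrightarrow0,$$
uniformly in $(u,y)$. The mean number of large atoms is bounded by \eqref{large},
so the Mecke formula gives $\E\sum_{\rm large}|Z/(ny)-1|\to0$. Let $Z^*$ be the
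maximum of $Z$ over the large atoms, with $\max\emptyset=0$. Then $Z^*$ equals
the maximum of $ny$ over these atoms, up to a factor tending to $1$ in
probability. Using \eqref{large} for $z$ near $x$, we obtain
$\P(Z^*\leq xa)\to H_t(x)$.

\textbf{2) The remaining blocks.} Two distinct individuals in the same remaining
block of $\Pi^{(n)}(t_n)$ were united by an atom with $ny\leq\varepsilon a$. For
a given pair this has probability at most $t_n\Lambda([0,\varepsilon a/n])$.
Since $\Lambda([0,y])=O(y^{2-\alpha})$ and $a^\alpha=n$,
$$\E\sum_{B\text{ remaining}}|B|^2\leq n+n^2t_n\Lambda([0,\varepsilon a/n])
\leq n+C\varepsilon^{2-\alpha}a^2,$$
where $C$ depends only on $\alpha$ and $t$. As $n=o(a^2)$, Markov's inequality
and step 1 give
$$\limsup_{n\to\infty}\big|\P(W^{(n)}(t_n)\leq xa)-H_t(x)\big|
\leq C\varepsilon^{2-\alpha}x^{-2}.$$
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
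Let $N_u=\frac1n\sum_{i=1}^n\ind_{\{\sigma_i>u\}}$. By exchangeability and
Theorem \ref{th:T} with $k=1,2$, we have $\E[N_u]\to\P(T>u)$ and
$\E[N_u^2]\to\P(T>u)^2$. So $N_u\to\P(T>u)$ in $L^2$. The event
$E_t=\{W^{(n)}(n^{1-\alpha}t)\leq xn^{1/\alpha}\}$ does not depend on the labels.
Hence, for all $u,t\geq0$,
$$\P(\sigma_1>u,\ E_t)=\E[N_u\ind_{E_t}]\longrightarrow\P(T>u)H_t(x),$$
by Theorem \ref{th:W} (the case $t=0$ is trivial). The events $E_t$ decrease
with $t$. Therefore every limit point of
$$\P\big(u<\sigma_1\leq u',\ W^{(n)}(T_1^{(n)})\leq xn^{1/\alpha}\big)$$
lies between $\P(u<T\leq u')H_{u'}(x)$ and $\P(u<T\leq u')H_u(x)$. Sum over the
intervals of a subdivision of $[0,M]$, let its mesh tend to $0$, and then let
$M\to\infty$.
\end{proof}

\end{document}
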